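# Sharp constants for counting and localizing many change points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ noisy observations of a piecewise constant mean with noise level $\sigma$, jumps at least $\kappa$ and spacings at least $\Delta$. Put $L=\log(n/\Delta)$. We show that the number of change points can be estimated consistently above the threshold $\kappa^2\Delta=16\sigma^2L$, and not below it. Above the threshold, the minimax value of the largest localization error is, up to one grid point,
$$(1+o(1))\,\frac{4\sigma^2L}{\kappa^2-4\sigma^2L/\Delta}.$$
We also find both constants when the number of change points is constrained. A single polynomial-time procedure attains them. Least squares with an $\ell_0$ penalty does not attain the threshold, whatever the penalty level.

## 1. Setting and previous work

We observe $Y=f+\xi\in\mathbb R^n$. The noise level is known and is scaled to $\sigma=1$:
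$$\mathbb E\,e^{\langle a,\xi\rangle}\le e^{\|a\|^2/2}\qquad\text{for all }a\in\mathbb R^n. \tag{1}$$
The upper bounds use only (1). The lower bounds take $\xi\sim N(0,I_n)$.

Write $(a,b]$ for the set of $i\in\{1,\dots,n\}$ with $a<i\le b$. The mean $f$ is constant on each $(\tau_k,\tau_{k+1}]$, where $0=\tau_0<\tau_1<\dots<\tau_{K+1}=n$. Put $\ell_k=\tau_{k+1}-\tau_k$ and $h(a,b)=ab/(a+b)$. For $1\le k\le K$ put
$$\kappa_k=|f_{\tau_k+1}-f_{\tau_k}|>0,\qquad h_k=h(\ell_{k-1},\ell_k),\qquad E_k=\kappa_k\sqrt{h_k},$$
$$L_k=\log(n/h_k),\qquad \Lambda_k=\min(L_k,\log K).$$
The quantity $E_k$ is the *energy* of [3]. Throughout, $\kappa\le\min_k\kappa_k$, the integer $\Delta$ satisfies $1\le\Delta\le\min_k\ell_k$, and $L=\log(n/\Delta)$.

An estimator returns a list of integers $\hat\tau_1,\dots,\hat\tau_{\hat K}$. Its error is $\mathrm{err}=\max_k|\hat\tau_k-\tau_k|$ if $\hat K=K$, and $\mathrm{err}=\infty$ otherwise.

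The best previous results are as follows.

* Wang, Yu and Rinaldo [1] show that consistent localization is impossible if $\kappa^2\Delta\le c\log n$ with $c<1$. If $\kappa^2\Delta\ge C\log^{1+\gamma}n$ with $\gamma>0$, then $\ell_0$-penalized least squares gives $\hat K=K$ and $|\hat\tau_k-\tau_k|\le C\log n/\kappa_k^2$.
* Frick, Munk and Sieling [2] obtain $\hat K=K$ when $\kappa^2\Delta\ge CL$. Verzelen, Fromont, Lerasle and Reynaud-Bouret [3] need only $E_k^2\ge CL_k$. They, and Cho and Kirch [4], obtain the optimal order $\log(K+1)/\kappa^2$ for the largest error. These multiple change point results are optimal up to constant factors, and [3, §6.3] asks for the exact constant.
* Jang and Walther [5], extending [6], find the exact constant for *detection*, in the sense that every change point is covered by a significant interval. Their condition is essentially $E_k\ge\sqrt{2L_k}+\sqrt{2\log K}$. Intervals belonging to neighbouring change points may overlap, so detection alone does not determine $K$. Making the intervals disjoint by halving the windows halves $E_k^2$. For unrestricted $K$, that route requires $\kappa^2\Delta>32L$.
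* Ke, Jin and Fan [7] give an exact phase diagram for a different problem, with Hamming loss and randomly placed jumps of order $\sqrt{\log n}$.

To my knowledge, the exact threshold for recovering the segmentation in the model of [1], and the exact minimax localization error, were not known.

## 2. Results

Let $\Theta$ be the class of means with spacings at least $\Delta$, jumps at least $\kappa$, and at most $\bar K$ change points, where $2\le\bar K\le n/\Delta$. Define
$$S=\kappa^2\Delta,\qquad S^*=\max\Big\{16\log\bar K,\ 2\big(\sqrt L+\sqrt{\log\bar K}\big)^2\Big\},\qquad d^*=\frac{4\Delta\log\bar K}{S-4\log\bar K}.$$

**Theorem 1.** Consider any sequence of parameters with $n/\Delta\to\infty$.

(a) If $\limsup S/S^*<1$, every estimator satisfies $\liminf\sup_\Theta\mathbb P(\hat K\ne K)\ge1/2$. The limit is $1$ if $\liminf(\log\bar K)/L>0$.

(b) If $\liminf S/S^*>1$, the estimator of Section 3, suitably tuned, satisfies $\sup_\Theta\mathbb P(\hat K\ne K)\to0$.

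(c) Suppose that $\liminf S/S^*>1$ and $\bar K\to\infty$, and fix $\delta\in(0,1)$. The estimator of Section 3, suitably tuned, satisfies
$$\sup_\Theta\mathbb P\big(\mathrm{err}>(1+\delta)d^*+1\big)\to0,$$
whereas every estimator satisfies
$$\sup_\Theta\mathbb P\big(\mathrm{err}>(1-\delta)d^*-1\big)\to1 .$$

The model of [1] is the case $\bar K=\lfloor n/\Delta\rfloor$, where $S^*\sim16L$. As $S$ crosses this threshold, the minimax error falls from $\infty$ to about $\Delta/3$. In general, $d^*\sim4\log\bar K/\kappa^2$ when $S\gg\log\bar K$. For comparison, the limit law of the least squares location has tail exponent $\kappa^2d/8$ at distance $d$ [8], which corresponds to the constant $8$.

The upper bounds follow from a finite-sample theorem that allows unequal jumps and spacings. The estimator has a slack parameter $\varepsilon\in(0,1/2]$, a level $\alpha\in(0,1)$, and a reference length $r_0\in[1,n]$ whose default value is $n$. Put
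$$q=\sqrt{\log(2/\alpha)},\qquad \varphi(x)=\log\big(2+\min\{|\log(x/n)|,\,|\log(x/r_0)|\}\big).$$

**Theorem 2.** There is a constant $C_0$, depending only on $\varepsilon$, such that the following holds with $b=C_0q$. Suppose that $K=0$, or that one of the following conditions holds:
$$E_k\ge(1+\varepsilon)\big(\sqrt{2L_k}+\sqrt{2\Lambda_k}\big)+2b\quad\text{for all }k, \tag{A}$$
$$\kappa\sqrt\Delta\ge(1+\varepsilon)\max\big\{4\sqrt{\log K},\ \sqrt{2L}+\sqrt{2\log K}\big\}+3b. \tag{B}$$
Put $\zeta_k(d)=(2+\varepsilon)\sqrt{\Lambda_k}+7\sqrt{\varphi(d)}+b$. Let $d_k^+$ and $d_k^-$ be the least positive integers $d$ satisfying, respectively,
$$\kappa_k\sqrt{h(\ell_{k-1},d)}\ge\zeta_k(d)\qquad\text{and}\qquad\kappa_k\sqrt{h(\ell_k,d)}\ge\zeta_k(d).$$
Then $d_k^+\le\lceil\ell_k/2\rceil$ and $d_k^-\le\lceil\ell_{k-1}/2\rceil$. With probability at least $1-\alpha$,
$$\hat K=K\qquad\text{and}\qquad -d_k^-\le\hat\tau_k-\tau_k\le d_k^+\quad\text{for all }k.$$

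Condition (A) shows that counting and matching all the change points requires no more signal, to first order, than detecting them in the sense of [5].

Under the signal assumption of [1], take $\alpha=1/\log n$ and $\varepsilon$ small. For any fixed $\delta>0$ and large $n$, Theorem 2 replaces their bound $C\log n/\kappa_k^2$ by
$$|\hat\tau_k-\tau_k|\le1+\frac{(4+\delta)\log K+C_\delta\log\log n}{\kappa_k^2}.$$

The estimator of [1] cannot reach the threshold.

**Proposition 3.** Let $\bar K=\lfloor n/\Delta\rfloor\to\infty$ and $S/L\to\rho<9+6\sqrt2\approx17.49$. For any deterministic penalties $\lambda_n$, the $\ell_0$-penalized least squares estimator satisfies $\sup_\Theta\mathbb P(\mathrm{err}>2\Delta/5)\to1$.

By Theorem 1, $\mathrm{err}\le\Delta/3+1$ is attainable for every $\rho>16$.

**Scope.** With $r_0=n$, the procedure uses no knowledge of $\kappa$, $\Delta$ or $K$. It then attains the constant in Theorem 1(c) provided $\log\log(n/d^*)=o(\log\bar K)$. Otherwise we take $r_0$ near $d^*$. When $K$ is at most polylogarithmic in $n$, the bounds of [3] can be better than the default bound here, because they have no $\varphi$ term. Unlike [3, 5], we require every change point to meet the signal condition. The lower-order constants are large and are not optimized.

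## 3. The estimator

As in [2, 9], we minimize the number of change points subject to residual tests, calibrated by scale as in [10]. The new feature is that each test adds the residuals of *two adjacent segments*. We then locate each change point by balancing the misfit on its left against the misfit on its right. This is in the spirit of test-based and large-deviation efficient estimation [11, 12].

Put $\eta=\varepsilon/100$ and $M=\lceil10\eta^{-8}\rceil$. The *mesh* $g$ ranges over the powers of two in $[1,n]$. A *$g$-cell* is an interval $((i-1)g,ig]$ with $1\le i\le n/g$.

For an interval $I$, let $\Pi_{g,I}$ be the orthogonal projection onto the span of the indicators of the $g$-cells contained in $I$. Let $P_{g,I}$ be the projection onto the vectors in that span whose coordinates sum to zero.

A segmentation $T$ with $m$ change points is a sequence of integers $0=t_0<\dots<t_{m+1}=n$. Its segments are $T_j=(t_{j-1},t_j]$, and we set $T_0=T_{m+2}=\emptyset$. For $y\in\mathbb R^n$ and an interval $U$, put
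$$R^T_j(y;g,U)=\big(\|P_{g,U\cap T_{j-1}}y\|^2+\|P_{g,U\cap T_j}y\|^2\big)^{1/2}.$$
This is a seminorm in $y$. It is nondecreasing in $U$, and it is at most $\|\Pi_{g,U}y\|$.

**Counting.** The *windows* of mesh $g$ are the sets $W=(x-Mg,x+Mg]$, indexed by $x\in g\mathbb Z\cap[0,n]$. Such a window *meets* $T$ if $|x-t_i|\le Mg$ for some $0\le i\le m+1$. Put
$$N=\begin{cases}\min\{2n/g,\ (2M+1)(m+2)\}&\text{if $W$ meets $T$},\\ 2n/g&\text{otherwise},\end{cases}$$
$$z^T(g,W)=\sqrt{2M}+\sqrt{2\log(12N/\alpha)+4\varphi(g)}.$$
Call $T$ *admissible* if $R_j^T(Y;g,W)\le z^T(g,W)$ for all $1\le j\le m+1$, all $g$, and all windows $W$ of mesh $g$. The finest segmentation is always admissible. Let $\hat K$ be the least number of change points of an admissible segmentation.

**Localizing.** For $1\le k\le\hat K$, define the left and right misfits at an integer $s$ by
$$\Gamma_k^-(T,s)=\max_g\big\{R^T_k(Y;g,(s-Mg,s])-3\sqrt{\varphi(g)}\big\},$$
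$$\Gamma_k^+(T,s)=\max_g\big\{R^T_{k+2}(Y;g,(s,s+Mg])-3\sqrt{\varphi(g)}\big\}.$$
Minimizing over $s$ and over admissible $T$ with $\hat K$ change points, with $\min\emptyset=\infty$, put
$$F_k^-(t)=\min\{\Gamma_k^-(T,s):t\le s\le t_k\},\qquad F_k^+(t)=\min\{\Gamma_k^+(T,s):t_k\le s\le t\}.$$
Then $F_k^-$ is nondecreasing, $F_k^+$ is nonincreasing, and $F_k^-(n)=\infty$. Set
$$\hat\tau_k=\min\{t\in\{0,\dots,n\}:F_k^-(t)\ge F_k^+(t)\}.$$

**Computation.** A window that intersects $T_{j-1}\cup T_j$ meets $T$ exactly when it meets one of $t_{j-2},t_{j-1},t_j$. So for each $m$, admissibility is a condition on consecutive triples. The admissible segmentations are the paths through a layered graph with vertices $(j,t_{j-1},t_j)$. Each $\Gamma_k^\pm(T,s)$ also depends on $T$ through only one triple. Forward and backward reachability therefore compute the estimator in polynomial time.

## 4. Proof of Theorem 2: the number of change points

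Constants $C$ depend only on $\varepsilon$ and may change from line to line. The constant $C_0$ is chosen last, large compared with all of them.

### 4.1 Preliminaries

The function $h$ is increasing in each argument and homogeneous of degree one. It satisfies $\min(a,a')/2\le h(a,a')\le\min(a,a')$.

By [13], assumption (1) implies that every orthogonal projection $\Pi$ of rank at most $2M$ satisfies
$$\mathbb P\big(\|\Pi\xi\|>\sqrt{2M}+\sqrt{2x}\big)\le e^{-x}\qquad(x>0). \tag{2}$$
Since $\sum_{i\ge0}(2+i\log2)^{-2}<1$ and $\sum_kh_k\le n$, we have
$$\sum_ge^{-2\varphi(g)}\le3,\qquad\sum_ke^{-\Lambda_k}\le2. \tag{3}$$
The definition of $\varphi$ also gives
$$\varphi(x)\le\varphi(x')+|\log(x/x')|,\qquad 7\sqrt{\varphi(x)}\le\tfrac\varepsilon5\sqrt{L_k}+C\quad\text{for }\eta^6h_k/2\le x\le n. \tag{4}$$

Each of (A) and (B) implies
$$E_k\ge(1+\tfrac\varepsilon2)\sqrt{8\Lambda_k}+\tfrac\varepsilon3\sqrt{L_k}+2b. \tag{5}$$
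For (A), use $\Lambda_k\le L_k$. For (B), use $h_k\ge\Delta/2$ and $L_k\le L+\log2\le2L$.

By (4) and (5), $E_k/\sqrt2\ge\zeta_k(d)$ for $h_k/2\le d\le n$. Since $h(\ell_{k-1},\ell_k/2)\ge h_k/2$, this gives $d_k^+\le\lceil\ell_k/2\rceil$. The bound on $d_k^-$ is symmetric.

For $r\in[1/2,n]$, let $g(r)$ be the largest power of two not exceeding $\max(1,\eta^6r)$. Then
$$g(r)-1\le\eta^6r,\qquad g(r)\ge\eta^6r/2,\qquad Mg(r)\ge5r/\eta^2.$$

**Lemma 4 (binning preserves energy).** Let $a\le\ell_{k-1}$ and $a'\le\ell_k$ be positive integers. Suppose that $\eta^4r/2\le y\le\min\{r,h(a,a')\}$. If an interval $I$ contains all points of $(\tau_k-a,\tau_k+a']$ within distance $r/\eta^2$ of $\tau_k$, then
$$\|P_{g(r),I}f\|^2\ge(1-\eta)\kappa_k^2\,y.$$

*Proof.* Truncate $a$ and $a'$ at $\lfloor r/\eta^2\rfloor$, which is at least $y/(2\eta^2)$. Both lengths remain at least $y$, and $h(a,a')$ remains at least $y/(1+4\eta^2)$.

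Let $A$ and $A'$ be the unions of the cells contained in $(\tau_k-a,\tau_k]$ and $(\tau_k,\tau_k+a']$. Each omits at most $2(g(r)-1)\le4\eta^2y$ points of its interval. Hence
$$h(|A|,|A'|)\ge\frac{1-4\eta^2}{1+4\eta^2}\,y\ge(1-\eta)y.$$
The unit vector $\psi=\sqrt{h(|A|,|A'|)}\,(\mathbf 1_A/|A|-\mathbf 1_{A'}/|A'|)$ lies in the range of $P_{g(r),I}$, and $\langle\psi,f\rangle^2=\kappa_k^2h(|A|,|A'|)$. ∎

### 4.2 Two noise events

Let $T^*$ be the true segmentation. Let $\Omega_1$ be the event that $\|\Pi_{g,W}\xi\|\le z^{T^*}(g,W)$ for all $g$ and $W$. There are at most $2n/g$ windows of mesh $g$, and at most $(2M+1)(K+2)$ of them meet $T^*$. By (2) and (3), $\mathbb P(\Omega_1^c)\le\alpha/2$.

Since $R_j^{T^*}(f;\cdot,\cdot)=0$, the segmentation $T^*$ is admissible on $\Omega_1$. Thus $\hat K\le K$, which settles the case $K=0$.

Let $W(k,r)$ be the window of mesh $g=g(r)$ centred at $g\lfloor\tau_k/g\rfloor$. It contains all points within distance $4r/\eta^2$ of $\tau_k$. Let $\Omega_2$ be the event that
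$$\|\Pi_{g(r),W(k,r)}\xi\|\le\sqrt{2M}+\sqrt{2\Lambda_k+2\log(24/\alpha)}$$
for all $k$ and all $r\in\{h_k,\ell_{k-1},\ell_k\}$. By (2) and (3), $\mathbb P(\Omega_2^c)\le\alpha/4$.

For the rest of this section, work on $\Omega_1\cap\Omega_2$. Let $T$ be any admissible segmentation with $m\le K$ change points.

Take $r\in\{h_k,\ell_{k-1},\ell_k\}$ and $W=W(k,r)$. Since $r\ge h_k$, we have $\log N\le L_k+C$. If $W$ meets $T$, then $\log N\le\Lambda_k+C$. Admissibility, the triangle inequality and (4) give
$$R_j^T(f;g(r),W)\le\sqrt{2L_k}+\sqrt{2\Lambda_k}+\tfrac\varepsilon4\sqrt{L_k}+Cq.$$
When $W$ meets $T$, the first term can be replaced by $\sqrt{2\Lambda_k}$.

Put $V_k=E_k$ under (A), and $V_k=\kappa\sqrt\Delta$ under (B). Comparing the last bound with (A) or (B), and with (5), we obtain for all $j$
$$R_j^T(f;g(r),W)<\begin{cases}(1-3\eta)V_k&\text{always},\\(1-3\eta)E_k&\text{if $W$ meets $T$}.\end{cases} \tag{6}$$
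The rest of this section is deterministic.

### 4.3 An admissible segmentation cannot skip a change point

**Lemma 5.** No segment $T_j$ contains an interval $(\tau_k-a,\tau_k+a']$ with positive integers $a\le\ell_{k-1}$, $a'\le\ell_k$ and $h(a,a')\ge(1-2\eta)h_k$.

*Proof.* Suppose that $T_j$ contains such an interval. Take $r=h_k$ and $W=W(k,r)$, and write $R=R_j^T(f;g(r),W)$. Lemma 4 gives $R^2\ge(1-3\eta)E_k^2$, so $R\ge(1-2\eta)E_k$. This contradicts (6) if $W$ meets $T$, or if $E_k\ge(1-\eta)V_k$.

In the remaining case, (B) holds, $W$ does not meet $T$, and $\Delta/2\le h_k<(1-\eta)\Delta$. Since $h(\Delta,\Delta/\eta)\ge(1-\eta)\Delta$, both $\ell_{k-1}$ and $\ell_k$ are smaller than $\Delta/\eta$.

The window does not meet $T$, which includes $0$ and $n$. Hence $\tau_{k-1}$ and $\tau_{k+1}$ are genuine change points, and $W\subset T_j$. The two intervals $(\tau_{k\pm1}-\Delta,\tau_{k\pm1}+\Delta]$ are disjoint and lie in $W$. Apply Lemma 4 to each with $y=\Delta/2$. The two projections have orthogonal ranges inside the range of $P_{g(r),W}$, so $R^2\ge(1-\eta)\kappa^2\Delta$. This again contradicts (6). ∎

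For $0\le k\le\min(K,m+1)$, define the relative overshoot
$$v_k=\min\{1,(t_k-\tau_k)_+/\ell_k\}.$$
In particular $v_0=0$. For $k\ge1$ put
$$u_k=1-v_{k-1},\qquad w_k=\frac{h(u_k\ell_{k-1},v_k\ell_k)}{h_k},\qquad I_k=(\tau_k-u_k\ell_{k-1},\ \tau_k+v_k\ell_k].$$
If $u_k,v_k>0$, then $I_k\subset T_k$, and $w_k$ is the fraction of $E_k^2$ carried by $I_k$.

The next lemma is the key step. A point $t_{k-1}$ between $\tau_{k-1}$ and $\tau_k$ divides that true segment into fractions $v_{k-1}$ and $u_k$. These fractions sum to one, and a test on two adjacent segments collects both.

**Lemma 6.** For $1\le k\le\min(K,m+1)$,
$$v_k<1-\eta,\qquad w_k\ge(1-\eta)v_k,\qquad v_k\ell_k\le h_k/\eta. \tag{7}$$
Moreover, if an interval $U$ contains all points of $I_k$ within distance $\ell_k/\eta^2$ of $\tau_k$, then
$$\|P_{g(\ell_k),U\cap T_k}f\|^2\ge(v_k-2\eta)_+E_k^2. \tag{8}$$

*Proof.* First, (7) implies (8). We may assume $v_k>2\eta$, so that $h_k\ge2\eta^2\ell_k$. Lemma 4 then applies with $r=\ell_k$ and $y=(1-\eta)v_kh_k$, and gives (8).

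We prove (7) by induction on $k$. Write $u,v,w$ for $u_k,v_k,w_k$. The induction hypothesis, or $v_0=0$, gives $u>\eta$. The claim is trivial if $v=0$, so assume $v>0$. Lemma 5 gives $w<1-2\eta$. With $\theta=h_k/\ell_k\in(0,1)$, we have
$$\frac1w=\frac{1-\theta}u+\frac\theta v. \tag{9}$$

*Case 1: $\ell_k\le\eta^2\ell_{k-1}$.* Then $1-\theta\le\eta^2$, so $1/w\le\eta+1/v\le(1+\eta)/v$. Hence $v\le(1+\eta)w<1-\eta$ and $w\ge(1-\eta)v$. Also $v\ell_k\le2h_k$. This proves (7).

*Case 2: $\ell_k>\eta^2\ell_{k-1}$.* We claim that $w<u-\eta$. Suppose not. Then $u<1-\eta$, so $k\ge2$ and $\tau_{k-1}<t_{k-1}<\tau_k$.

Let $i\in\{k-1,k\}$ minimize $E_i$. Take $r=\ell_{k-1}$ and $W=W(i,r)$. This window meets $T$, and it contains all points within distance $r/\eta^2$ of $\tau_{k-1}$ or $\tau_k$. We have
$$\|P_{g(r),W\cap T_k}f\|^2\ge(w-\eta)_+E_k^2.$$
Indeed, this is trivial if $w\le\eta$. Otherwise it follows from Lemma 4 with $y=wh_k$, since $h_k\ge\eta^2r/2$. Adding (8) at index $k-1$ gives
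$$R_k^T(f;g(r),W)^2\ge(v_{k-1}+w-3\eta)E_i^2\ge(1-4\eta)E_i^2.$$
This contradicts (6), and the claim follows.

By (9), $w$ is a weighted harmonic mean of $u$ and $v$. Since $w<u$, we get $v\le w<1-2\eta$. Finally, $\theta/v\ge1/w-1/u\ge\eta$, which gives the third inequality of (7). ∎

If $m<K$, then at $k=m+1$ we have $t_k=n\ge\tau_{k+1}$. Thus $v_k=1$, contrary to (7). Hence $\hat K=K$ on $\Omega_1\cap\Omega_2$.

None of these arguments depends on the alignment of the cells. So the mirror image of Lemma 6, proved from right to left, holds on the same event.

## 5. Proof of Theorem 2: the locations

For each $k$ and each of the two deterministic points $t\in\{\tau_k-d_k^-,\tau_k+d_k^+\}$, put
$$Z_g^-=\|\Pi_{g,(t-Mg,t]}\xi\|,\qquad Z_g^+=\|\Pi_{g,(t,t+Mg]}\xi\|,\qquad Z_g=\|\Pi_{g,(t-Mg,t+Mg]}\xi\|.$$
The projections defining $Z_g^-$ and $Z_{g'}^+$ have orthogonal ranges, and their sum has rank at most $2M$.

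Apply (2) to this sum with $x=\Lambda_k+2\varphi(g)+2\varphi(g')+\log(192/\alpha)$. Apply it also to $Z_g$, omitting the term $2\varphi(g')$. By (3), the total failure probability is at most $2\cdot2\cdot(9+3)\alpha/192=\alpha/4$.

Using $a+a'\le\sqrt{2(a^2+a'^2)}$, we obtain an event $\Omega_3$ on which, for all these $k$ and $t$ and all $g,g'$,
$$Z_g^-+Z_{g'}^+\le2\sqrt{\Lambda_k}+3\sqrt{\varphi(g)}+3\sqrt{\varphi(g')}+Cq, \tag{10}$$
$$Z_g\le\sqrt{2\Lambda_k}+3\sqrt{\varphi(g)}+Cq. \tag{11}$$
Work on $\Omega_1\cap\Omega_2\cap\Omega_3$, which has probability at least $1-\alpha$.

Fix $k$, and write $d=d_k^+$, $t=\tau_k+d$, $\ell=\ell_{k-1}$ and $\zeta=\zeta_k(d)$. We show that $F_k^-(t)>F_k^+(t)$. Since $T^*$ is admissible,
$$F_k^+(t)\le\Gamma_k^+(T^*,t)\le\max_{g'}\big\{Z_{g'}^+-3\sqrt{\varphi(g')}\big\}. \tag{12}$$

Take any admissible $T$ with $K$ change points, and any $s$ with $t\le s\le t_k$. It suffices to show that $\Gamma_k^-(T,s)>F_k^+(t)$. Put $d'=s-\tau_k$ and $u=u_k$. Lemma 6 gives
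$$u>\eta,\qquad d\le d'\le\min(\ell_k,h_k/\eta)\le\ell/\eta,\qquad(\tau_k-u\ell,s]\subset T_k.$$

*Case 1: $d>\eta^3\ell$.* Take $r=\ell$, $g=g(r)$ and $U=(s-Mg,t]$. This interval contains all points up to $t$ that are within distance $r/\eta^2$ of $\tau_{k-1}$ or $\tau_k$. Use (8) at index $k-1$, and Lemma 4 with $y=u\,h(\ell,d)\le h(u\ell,d)$. They give
$$R_k^T(f;g,U)^2\ge(v_{k-1}-2\eta)_+E_{k-1}^2+(1-\eta)u\zeta^2,$$
where the first term is absent if $k=1$.

If $k\ge2$, then $d>\eta^3h_{k-1}$ and $h_k\ge\eta d>\eta^4h_{k-1}$. Hence $\Lambda_k\le\Lambda_{k-1}+C$. Now (4) and (5), at index $k-1$, give $E_{k-1}\ge\zeta$. Since $v_{k-1}+u=1$, we conclude for every $k$ that
$$R_k^T(f;g,U)\ge(1-2\eta)\zeta. \tag{13}$$

*Case 2: $d\le\eta^3\ell$ and $d'\le d/\eta$.* Take $r=d$, $g=g(r)$ and $U=(s-Mg,t]$. Here $h(u\ell,d)\ge(1-\eta)d$ and $\kappa_k^2d\ge\zeta^2$. Lemma 4 with $y=(1-\eta)d$ again gives (13).

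In both cases, $U\subset(t-Mg,t]$ and $U\subset(s-Mg,s]$. Also $\varphi(g)\le\varphi(d)+C$ by (4). Therefore
$$\Gamma_k^-(T,s)\ge(1-2\eta)\zeta-Z_g^--3\sqrt{\varphi(g)}.$$
Combining this with (10) and (12) yields
$$\Gamma_k^-(T,s)-F_k^+(t)\ge(1-2\eta)\zeta-2\sqrt{\Lambda_k}-6\sqrt{\varphi(d)}-Cq>0.$$

*Case 3: $d\le\eta^3\ell$ and $d'>d/\eta$.* Take $r=h(u\ell,d')$, $g=g(r)$ and $U=(s-Mg,s]$. Since $r\ge\min(\eta\ell,d')/2$, we have
$$\nu:=\sqrt{r/d}\ge(2\eta)^{-1/2}\ge10,\qquad d'\le2r/\eta^2.$$
Thus $U\subset(t-Mg,t+Mg]$, and Lemma 4 applies with $y=r$. It gives $R_k^T(f;g,U)\ge\nu\zeta/2$.

By (4), $\sqrt{\varphi(g)}\le\sqrt{\varphi(d)}+\nu+C$. Using (11), (12) and $Z_{g'}^+\le Z_{g'}$, we get
$$\Gamma_k^-(T,s)-F_k^+(t)\ge\nu\zeta/2-2\sqrt{2\Lambda_k}-6\sqrt{\varphi(d)}-6\nu-Cq>0.$$

So $F_k^->F_k^+$ at $\tau_k+d_k^+$. The mirror argument gives $F_k^-<F_k^+$ at $\tau_k-d_k^-$. By monotonicity, $\hat\tau_k$ lies between these two points. This proves Theorem 2. ∎

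## 6. Proof of Theorem 1

### 6.1 Upper bounds

For (b), fix $\varepsilon$ small and let $\alpha\to0$ with $\log(1/\alpha)=o(L)$. Eventually, every $f\in\Theta$ with $K\ge1$ satisfies (B), so Theorem 2 applies.

In (c) we have $S\ge16\log\bar K$ eventually, so $d^*\le\Delta/3$. By the definition of $d^*$, $\kappa^2h(\Delta,d^*)=4\log\bar K$. The identity $1/h(\Delta,d)=1/\Delta+1/d$ then gives
$$\kappa^2h(\Delta,(1+\delta)d^*)\ge4(1+\delta/3)\log\bar K,\qquad\kappa^2h(\Delta,(1-\delta)d^*)\le\frac{4\log\bar K}{1+\delta/2}. \tag{14}$$

Let $d=\lceil(1+\delta)d^*\rceil$ and $r_0=d$, so that $\varphi(d)=\log2$. Fix $\varepsilon$ small, and let $\alpha\to0$ with $\log(1/\alpha)=o(\log\bar K)$. Then $\zeta_k(d)\le(2+\varepsilon+o(1))\sqrt{\log\bar K}$, uniformly in $k$ and $f$. By (14), eventually $d_k^\pm\le d$, and Theorem 2 gives the upper bound in (c).

The default $r_0=n$ works equally well when $\log\log(n/d^*)=o(\log\bar K)$.

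### 6.2 Lower bound for counting

The priors below reduce the problem to independent binary decisions, as in support recovery [14]. We must also show that the *sum* of these decisions cannot be recovered.

**Lemma 7.** On each of $N$ disjoint blocks, let the mean be one of two known vectors at distance $D$. Let the choices be made by independent $\omega_i\sim\mathrm{Bernoulli}(p)$, with $p\le1/2$, and let the mean elsewhere be known. Put $a=\log((1-p)/p)$. Suppose that
$$D=\sqrt{2(a+s)}+\sqrt{2s},\qquad s\ge1,\qquad Npe^{-s}/D\to\infty.$$
Then any estimator of $\sum_i\omega_i$ is correct with probability tending to zero.

*Proof.* Given $\omega_i=1$, the posterior log odds of $\omega_i$ are normal with mean $D^2/2-a=D\sqrt{2s}$ and variance $D^2$. They lie in $[-1,1]$ with probability at least $ce^{-s}/D$, for an absolute constant $c>0$. So the number of blocks with log odds in $[-1,1]$ is binomial, with mean tending to infinity.

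The $\omega_i$ are independent given $Y$. Hence the posterior variance of their sum tends to infinity in probability. By the Berry–Esseen inequality, the largest posterior atom of the sum tends to zero in probability. ∎

To prove (a), pass to a subsequence along which $(\log\bar K)/L\to\beta\in[0,1]$ and
$$S/L\to\rho<\max\{16\beta,\ 2(1+\sqrt\beta)^2\}.$$
If $\beta>0$, put $s=(1-\gamma)\beta L$ for a small fixed $\gamma>0$.

*Suppose $\rho<16\beta$.* Take $N=\lfloor\bar K/3\rfloor$ consecutive blocks of length $2\Delta$. Let $p=1/2$ and $D^2=8s$. Define $\kappa'$ by $\kappa'^2\Delta/2=D^2$. For small $\gamma$, eventually $\kappa'\ge\kappa$.

On block $i$, the mean is $3i\kappa'$ if $\omega_i=0$. If $\omega_i=1$, it is $3i\kappa'-\kappa'/2$ on the first half and $3i\kappa'+\kappa'/2$ on the second half. The remaining points have mean $3(N+1)\kappa'$. All these means lie in $\Theta$, and $K=N+\sum_i\omega_i$. Since $Npe^{-s}/D=e^{(\gamma\beta+o(1))L}$, Lemma 7 applies.

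*Suppose $\rho<2(1+\sqrt\beta)^2$ and $\beta>0$.* Fix an integer $J\ge1$. Take $N=\lfloor n/((J+1)\Delta)\rfloor-1$ consecutive blocks of length $(J+1)\Delta$. The mean is $\omega_i\kappa'$ on the last $\Delta$ points of block $i$, and zero everywhere else.

Take $p=\bar K\Delta/(8n)$, $D$ as in Lemma 7, and $\kappa'=D/\sqrt\Delta$. Then
$$D^2/L\to2\big(\sqrt{1-\gamma\beta}+\sqrt{(1-\gamma)\beta}\big)^2,$$
which exceeds $\rho$ for small $\gamma$. So eventually $\kappa'\ge\kappa$. Also $Np\asymp\bar K$ and $Np\le\bar K/16$. Hence $K=2\sum_i\omega_i$ is at most $\bar K$ with probability tending to one. The prior thus gives $\Theta$ probability $1-o(1)$, and Lemma 7 applies.

In this construction $E_k^2\ge D^2J/(J+1)$, $L_k=L+O(1)$ and $\Lambda_k\le(\beta+o(1))L$. Taking $J$ large and $\gamma$ small shows that the factor $1+\varepsilon$ in (A) cannot be replaced by any constant below one.

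*Suppose $\beta=0$, so that $\rho<2$.* Use the same blocks. Test $f=0$ against a single bump of height $\kappa$ in a uniformly chosen block. Under $f=0$, the likelihood ratio $X$ is the average of $N$ independent copies of $e^{\sqrt S Z-S/2}$, with $Z$ standard normal. Choose $t\in(0,1)$ with $(1+t)\rho<2$. The von Bahr–Esseen inequality gives
$$\mathbb E|X-1|^{1+t}\le4N^{-t}e^{t(1+t)S/2}\to0.$$
The total variation distance therefore tends to zero. Every estimator of $K$ has worst-case error probability at least $1/2-o(1)$. This proves (a).

### 6.3 Lower bound for localization

Let $d=\lfloor(1-\delta)d^*-1\rfloor$. The claim is trivial if $d<0$. Otherwise put $a=2d+1$, so that $a\le2(1-\delta)d^*\le\Delta$.

Take $N=\lfloor\bar K/4\rfloor$ consecutive blocks of length $2\Delta+a$, and put $c=\kappa a/(2\Delta+a)$. On block $i$, add to the level $3i\kappa$ one of two patterns, chosen by an independent fair coin:

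* $0$ on the first $\Delta$ points, and $\kappa$ on the rest;
* $c$ on the first $\Delta+a$ points, and $c+\kappa$ on the rest.

The remaining points have mean $3(N+1)\kappa$. All these means lie in $\Theta$ and have $2N$ change points. By (14), the squared distance between the two patterns is
$$D^2=2\Delta c^2+a(\kappa-c)^2=2\kappa^2h(\Delta,a/2)\le\frac{8\log\bar K}{1+\delta/2}.$$

An estimator with $\mathrm{err}\le d$ identifies the pattern in every block, because the two possible locations differ by $2d+1$. By independence, the Bayes probability of doing so is at most $(1-\bar\Phi(D/2))^N$, where $\bar\Phi$ is the standard normal tail. Since
$$N\bar\Phi(D/2)\ge\bar K^{\,1-1/(1+\delta/2)-o(1)}\to\infty,$$
this probability tends to zero. This completes the proof of Theorem 1. ∎

## 7. Proof of Proposition 3

The estimator minimizes the residual sum of squares plus $\lambda_n$ times the number of change points. Increasing $\kappa$ shrinks $\Theta$, so we may assume $\rho\ge16$. Pass to a subsequence with $\lambda_n/L\to\mu\in[0,\infty]$.

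Take $N=\lfloor n/(4\Delta)\rfloor$ consecutive blocks of length $3\Delta$, followed by one constant segment. Make the jumps at the block boundaries so large that, with probability $1-o(1)$, the estimated segmentation contains every boundary.

*Suppose $\mu<2$.* Let $f$ be constant on each block. Splitting a block after $\Delta$ points lowers the residual sum of squares by a $\chi_1^2$ variable. The largest of these $N$ independent variables is $(2+o_P(1))L$, which exceeds $\lambda_n$. So $\hat K>K$ with probability tending to one.

*Suppose $\mu\ge2$.* On each block use the pattern $(0,\kappa,0)$, with pieces of length $\Delta$. Let $\psi$ be this pattern, centred and normalized. On every block, $\langle\psi,f\rangle=\sqrt{2S/3}$. On the block that minimizes $\langle\psi,\xi\rangle$,
$$\langle\psi,Y\rangle=(c+o_P(1))\sqrt L,\qquad c=\sqrt{2\rho/3}-\sqrt2\in(0,2).$$

The noise orthogonal to $\psi$ is independent of the choice of block. So on this block, $Y$ is a constant plus $(c+o_P(1))\sqrt L\,\psi+\xi'$, where $\xi'$ is a standard Gaussian vector.

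If $\mathrm{err}\le2\Delta/5$, the estimator cuts this block into exactly three pieces, each of length at least $\Delta/5$. By Kolmogorov's maximal inequality, the projection of $\xi'$ onto the corresponding step functions has norm $O_P(1)$, uniformly over all such cuts. The two cuts therefore lower the residual sum of squares by at most $(c^2+o_P(1))L$. Since $c^2<4\le2\mu$, this is less than $2\lambda_n$ with probability tending to one. Removing both cuts would then lower the objective, a contradiction. ∎

## References

1. D. Wang, Y. Yu and A. Rinaldo. Univariate mean change point detection: penalization, CUSUM and optimality. *Electron. J. Stat.* 14 (2020), 1917–1961. arXiv:1810.09498.
2. K. Frick, A. Munk and H. Sieling. Multiscale change point inference. *J. R. Stat. Soc. B* 76 (2014), 495–580.
3. N. Verzelen, M. Fromont, M. Lerasle and P. Reynaud-Bouret. Optimal change-point detection and localization. *Ann. Statist.* 51 (2023). arXiv:2010.11470.
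4. H. Cho and C. Kirch. Two-stage data segmentation permitting multiscale change points, heavy tails and dependence. *Ann. Inst. Statist. Math.* 74 (2022), 653–684.
5. J. Jang and G. Walther. Fast and optimal changepoint detection and localization using Bonferroni triplets. arXiv:2410.14866 (2024).
6. H. P. Chan and G. Walther. Detection with the scan and the average likelihood ratio. *Statist. Sinica* 23 (2013), 409–428.
7. Z. T. Ke, J. Jin and J. Fan. Covariate assisted screening and estimation. *Ann. Statist.* 42 (2014). arXiv:1205.4645.
8. Y.-C. Yao. Approximating the distribution of the maximum likelihood estimate of the change-point in a sequence of independent random variables. *Ann. Statist.* 15 (1987).
9. P. L. Davies and A. Kovac. Local extremes, runs, strings and multiresolution. *Ann. Statist.* 29 (2001).
10. L. Dümbgen and V. Spokoiny. Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29 (2001), 124–152.
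11. P. J. Huber. Robust confidence limits. *Z. Wahrsch. Verw. Gebiete* 10 (1968).
12. A. Puhalskii and V. Spokoiny. On large-deviation efficiency in statistical inference. *Bernoulli* 4 (1998), 203–272.
13. D. Hsu, S. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17 (2012).
14. C. Butucea, M. Ndaoud, N. Stepanova and A. Tsybakov. Variable selection with Hamming loss. *Ann. Statist.* 46 (2018). arXiv:1512.01832.
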